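\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,upgreek}
\usepackage[text={6.5in,9.5in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Kol}[1]{|#1|_{\mathrm{K}}}

\begin{document}
\title{A uniform combinatorial limit theorem:\\
approximation by sums of independent random variables}
\author{Claude}
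\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Hoeffding's permutation statistic of an arbitrary real
$n\times n$ matrix is within Kolmogorov distance $Cn^{-1/4}$ of an
explicit sum of independent random variables, one drawn from each row
and one from each column. The constant $C$ is absolute, nothing is
assumed about the matrix, and the order $n^{-1/4}$ is optimal for such
sums. This yields necessary and sufficient conditions for the
convergence of permutation statistics of infinitesimal matrices to any
given law, without moment assumptions. We also prove that the sums of
$m$ draws with and without replacement from any population of $n$ real
numbers are at Kolmogorov distance at most $Cm/n$. The proofs combine
the characteristic function method with an inequality for the
$3/2$-variation of convolutions.
\end{abstract}

\section{Introduction and main results}\label{s1}

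Limit theorems for permutation statistics are usually modelled on
theorems for independent summands, and each comes with its own
assumptions and its own proof. In this paper, we prove a general
comparison theorem: every such statistic is uniformly close to a sum of
independent random variables which can be read off from its matrix.

We first fix some notation. Let $n\geq2$, $\set n=\{1,\dots,n\}$,
$A=(a_{j,r})\in\RR^{n\times n}$, and
\[
S(A)=\sum_{j=1}^n a_{j,\pi(j)},
\]
where $\pi$ is uniform on the permutations of $\set n$. Rows and
columns are called \emph{lines}, and the elements of $\set n^2$ are
called \emph{cells}. We write
$d(X,X')=\sup_{x}|P(X\leq x)-P(X'\leq x)|$. The letters $C$ and $c$
denote positive absolute constants, which may change from one
occurrence to the next.

The asymptotic normality of $S(A)$ was studied by Wald and Wolfowitz
\cite{WW}, Hoeffding \cite{Hoe}, and Motoo \cite{Mot}. Bolthausen
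\cite{Bol} proved the analogue of the Berry--Esseen inequality; see
Chen and Fang \cite{CF} for an explicit version with random entries and
Schneller \cite{Sch} for Edgeworth expansions. Roos \cite{Roos}, whose
paper is our starting point, obtained a Lindeberg type form of
Bolthausen's inequality from identities and inequalities for
permanents. Frolov \cite{Fro} used truncation to treat normal
approximation without moment conditions. For the Poisson approximation
of Bernoulli matrices, see \cite{RoosP} and the references there. Each
of these results concerns a prescribed type of limit.

The idea of comparing $S(A)$ with an independent sum goes back at least
to H\'ajek \cite{Haj60,Haj61}, who used couplings in mean square for
matrices of product form. Further limit theorems, including non-normal
limits, are due to Kolchin and Chistyakov \cite{KC} and Chen
\cite{Chen}. As far as we know, the general results of this kind
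require control of second moments. But a few entries of $A$ may
determine the variance while having almost no influence on the
distribution, and then an approximation on the scale of the standard
deviation says nothing. For independent summands, Kolmogorov's uniform
limit theorems, which were given their final form by Arak and Zaitsev
\cite{AZ}, show that nontrivial approximations can hold uniformly over
\emph{all} distributions. We look for a statement of this kind for
$S(A)$.

Let $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$ be independent and uniform
on $\set n$. For a decomposition $A=A'+A''$, put
\[
T(A',A'')=\sum_{j=1}^n a'_{j,\xi_j}+\sum_{r=1}^n a''_{\eta_r,r}.
\]
This is a sum of $2n$ independent random variables. Our decomposition
is based on a robust version of the usual double centering. For
$\tau>0$, let
\begin{equation}\label{eD}
D(\tau)=\min\Bigl\{\frac{|R|+|K|}{100}+\frac1n
\sum_{j\notin R}\sum_{r\notin K}
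\min\Bigl\{1,\frac{(a_{j,r}-u_j-v_r)^2}{\tau^2}\Bigr\}\Bigr\},
\end{equation}
where the outer minimum is over $R,K\subseteq\set n$ and $u,v\in\RR^n$.
If we fix $R$, $K$, and the cells at which the inner minimum is replaced
by $1$, a least squares problem remains. So the minimum is attained,
and $D$ is the minimum of finitely many functions
$\alpha+\beta/\tau^2$ with $\alpha,\beta\geq0$. In particular, $D$ is
continuous, and it tends to $0$ at infinity.

If possible, choose $\tau$ with $D(\tau)=\sqrt n$. Otherwise
$D<\sqrt n$ everywhere, and we choose $\tau\leq 1/n$ so small that only
functions with $\beta=0$ attain the minimum. Take any minimizer
$(R,K,u,v)$ and put $\widehat a_{j,r}=a_{j,r}-u_j-v_r$. The numbers
$u_j$, $j\in R$, and $v_r$, $r\in K$, do not enter \eqref{eD}. We choose
them so that
\begin{equation}\label{emed}
0\text{ is a median of }(\widehat a_{j,r})_{r\notin K}
\text{ for each }j\in R\text{ and of }(\widehat a_{j,r})_{j\notin R}
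\text{ for each }r\in K,
\end{equation}
with no requirement for an empty family. Let
\[
L=\{(j,r)\,|\,j\in R\text{ or }r\in K\text{ or }
|\widehat a_{j,r}|>\tau\}.
\]
Let $L''$ consist of those $(j,r)\in L$ for which column $r$ contains
more cells of $L$ than row $j$, and let $L'=L\setminus L''$. Finally,
set
\begin{equation}\label{edec}
a''_{j,r}=v_r+\widehat a_{j,r}\one_{L''}(j,r),\qquad
a'_{j,r}=a_{j,r}-a''_{j,r}.
\end{equation}
Thus every centered entry is handed either to its row or to its column.
The following theorem is our main result.

\begin{theorem}\label{t1}
For every $n\geq2$ and every $A\in\RR^{n\times n}$, the decomposition
\eqref{edec} satisfies
\[
d\bigl(S(A),T(A',A'')\bigr)\leq Cn^{-1/4}.
\]
\end{theorem}

No other decomposition gives a better order.

\begin{theorem}\label{t2}
Let $m=\lceil n^{3/4}\rceil$, let $a_{j,r}=1$ if $j,r\leq m$, and let
$a_{j,r}=0$ otherwise. If $n$ is sufficiently large, then
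$d(S(A),T(A',A''))\geq cn^{-1/4}$ for all real matrices $A',A''$ with
$A'+A''=A$.
\end{theorem}

For matrices with sparse columns, no centering is needed.

\begin{theorem}\label{t3}
If each column of $A$ has at most $m$ nonzero entries, then
\[
d\Bigl(\sum_{j=1}^na_{j,\pi(j)},\ \sum_{j=1}^na_{j,\xi_j}\Bigr)
\leq C\frac mn.
\]
In particular, this bounds the distance between the sums of $m$ draws
without and with replacement from an arbitrary population of $n$ real
numbers.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In total variation, the sampling bound has the order $m^2/n$ in
general, and the order $m/n$ if the population takes a bounded number
of values; see Diaconis and Freedman \cite{DF}. Bobkov \cite{Bob}
obtained the order $m/n$ for expectations of product functions, and
hence for characteristic functions; see also Roos \cite{RoosB}. Uniform
closeness of characteristic functions, however, does not imply
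closeness with respect to $d$.
\item Theorem \ref{t1} does not replace Bolthausen's inequality, which
is more precise if the Lyapunov ratio is of smaller order than
$n^{-1/4}$. We have made no attempt to obtain good constants.
\end{enumerate}
\end{remark}

Theorem \ref{t1} reduces questions about the limit laws of $S(A)$,
under any normalization, to questions about independent summands. As an
example, we solve the general central limit problem. Call a sequence of
matrices $A_n=(a_{j,r})\in\RR^{n\times n}$ \emph{infinitesimal} if, for
each $\varepsilon>0$, the largest number of entries of modulus
$>\varepsilon$ in a line of $A_n$ is $o(n)$.

\begin{corollary}\label{c1}
Let $(A_n)$ be infinitesimal. Then every limit law of $S(A_n)-\mu_n$,
where $\mu_n\in\RR$, is infinitely divisible. Let $F$ be an infinitely
divisible law with Gaussian variance $\sigma_0^2$ and L\'evy measure
$\Lambda$, and fix $b>0$ with $\Lambda(\{-b,b\})=0$. Constants $\mu_n$
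such that $S(A_n)-\mu_n$ converges in distribution to $F$ exist if and
only if
\begin{equation}\label{ec1}
\frac1n\sum_{j,r}g(a_{j,r})\longrightarrow\int g\,\dd\Lambda
\end{equation}
for all bounded continuous $g$ vanishing near $0$, and
\begin{equation}\label{ec2}
\Var\sum_{j=1}^na_{j,\pi(j)}\one\{|a_{j,\pi(j)}|\leq b\}
\longrightarrow\sigma_0^2+\int_{[-b,b]}x^2\,\Lambda(\dd x).
\end{equation}
\end{corollary}

\begin{remark}
The corollary covers normal, compound Poisson, and stable limits. For
the standard normal law, the conditions say that only $o(n)$ entries
exceed any fixed $\varepsilon>0$ in modulus and that the truncated
variance tends to $1$. It is not enough to require infinitesimality for
the rows: with a single nonzero column, one can obtain any limit law.
\end{remark}

In Section \ref{s2}, we derive Theorem \ref{t1} from two propositions,
which deal with the large and the small entries, respectively. Such a
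separation is classical in the work on Kolmogorov's problem, see
\cite{AZ}. The large entries are the main difficulty, since they may be
spread over arbitrarily many scales, so that Esseen's smoothing
inequality is not adequate. Section \ref{s3} provides a substitute.
The two propositions are proved in Sections \ref{s4} and \ref{s5}, and
the other assertions in Section \ref{s6}.

\section{Proof of Theorem \ref{t1}}\label{s2}

Let $R,K\subseteq\set n$, let $L',L''$ be disjoint sets of cells, and
let $L=L'\cup L''$. The rows in $R$ and the columns in $K$ are called
\emph{heavy}, and the other lines \emph{light}. We call $(R,K,L',L'')$
a \emph{scheme} if
\begin{itemize}
\item $L$ contains all cells of the heavy lines and at most $n/50$
cells of each light line, and $|L|\leq n^2/50$;
\item $R\times K^c\subseteq L'$ and $R^c\times K\subseteq L''$.
\end{itemize}
In this case $|R|,|K|\leq n/50$. Let $np_j$ and $np''_j$ be the numbers
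of cells of $L$ and $L''$ in row $j$, and let $nq_r$ and $nq'_r$ be the
numbers of cells of $L$ and $L'$ in column $r$. Put
\[
h=|R|+|K|,\qquad p=\frac{|L|}{n^2},\qquad
\vartheta=\max_{j,r}\max\Bigl\{\sqrt{p_jp_j''},\sqrt{q_rq_r'}\Bigr\}.
\]
For a matrix $Y$ vanishing outside $L$, we write $Y'=Y\one_{L'}$ and
$Y''=Y\one_{L''}$, where the products are entrywise.

\begin{proposition}\label{p1}
Let $n\geq100$, let $(R,K,L',L'')$ be a scheme, and let
$Y\in\RR^{n\times n}$ vanish outside $L$. If $Y$ satisfies \eqref{emed}
in place of $\widehat A$, then
\[
d\bigl(S(Y),T(Y',Y'')\bigr)\leq C\Bigl(\vartheta+p+\frac{h^{3/2}}n\Bigr).
\]
If $R\times K=\emptyset$, then both the condition \eqref{emed} and the
last term can be omitted.
\end{proposition}

We now return to the objects constructed in Section \ref{s1} and put
\[
Y=\widehat A\one_L,\qquad Z=\widehat A-Y,\qquad
\sigma^2=\frac1n\sum_{j,r}z_{j,r}^2 .
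\]
Then $|z_{j,r}|\leq\tau$, and our choice of $\tau$ ensures that
$D(\tau)=\sqrt n$ or $Z=0$.

\begin{lemma}\label{l1}
Let $n\geq10^8$. Then $(R,K,L',L'')$ is a scheme with
$h\leq100\sqrt n$, $p\leq100/\sqrt n$, and $\vartheta\leq\sqrt p$.
All line sums of $Z$ are zero.
\end{lemma}

\begin{proof}
The bounds for $h$ and $p$ follow from $D(\tau)\leq\sqrt n$. A light
line contributes at most $1/100$ to \eqref{eD}, since otherwise it would
be better to make it heavy. So it contains at most $n/100+h\leq n/50$
cells of $L$. The remaining properties of a scheme are now clear. If
$p_j>0$, then Markov's inequality gives
$p_j''\leq\frac1n|\{r\,|\,q_r>p_j\}|\leq p/p_j$. In the same way,
$q_rq_r'\leq p$. Finally, $(u,v)$ minimizes
$\sum_{(j,r)\notin L}(a_{j,r}-u_j-v_r)^2$ for fixed $L$, because any
improvement would also improve \eqref{eD}. The normal equations say
that the line sums of $Z$ vanish.
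\end{proof}

For a matrix $M$, let
$\square M=m_{j,r}-m_{k,r}-m_{j,s}+m_{k,s}$, regarded as a function of
$(j,k,r,s)\in\set n^4$. The four cells occurring here are the
\emph{corners} of $(j,k,r,s)$. Note that $\square\widehat A=\square A$.
For $t\in\RR$ and $x>0$, let
\[
V(t)=\frac1{n^3}\sum_{j,k,r,s}|\ee^{\ii t\square A}-1|^2,\qquad
\gamma(x)=\frac1{n^3}\sum_{j,k,r,s}
\min\Bigl\{1,\frac{(\square A)^2}{x^2}\Bigr\}.
\]

\begin{proposition}\label{p2}
Let $n\geq10^8$. Let $\varphi_\theta$, $\theta\in[0,1]$, be either the
characteristic functions of $S(Y+\theta Z)$ or those of
$T(Y'+\theta Z,Y'')$. In both cases we have, for $|t|\leq1/(4\tau)$,
\[
|\varphi_1(t)|\leq C\ee^{-cV(t)},\qquad
|\varphi_1(t)-\varphi_0(t)\ee^{-\sigma^2t^2/2}|
\leq C\tau|t|\ee^{-cV(t)}.
\]
\end{proposition}

The next lemma is proved in Section \ref{s6}.

\begin{lemma}\label{l2}
For all $x,b>0$, we have $\gamma(x)\geq D(x)$ and
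\[
x\int_{-1/x}^{1/x}\ee^{-bV(t)}\,\dd t\leq C(b\gamma(x))^{-1/2}.
\]
\end{lemma}

We also need two inequalities of Esseen type; see Petrov
\cite[Lemma 1.16 and Theorem 5.1]{Pet}. If $X,X'$ have the
characteristic functions $f,g$, and if $x>0$, then
\begin{gather}
\sup_yP(y\leq X\leq y+x)\leq Cx\int_{-1/x}^{1/x}|f(t)|\,\dd t,
\label{eQ}\\
d(X,X')\leq C\int_{-1/x}^{1/x}\frac{|f(t)-g(t)|}{|t|}\,\dd t
+C\sup_yP(y\leq X\leq y+x).\label{esm}
\end{gather}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that $n\geq10^8$. After subtracting $\sum u_j+\sum v_r$
from both random variables, we have to compare $S(Y+Z)$ with
$T(Y'+Z,Y'')$. Proposition \ref{p1} and Lemma \ref{l1} give
\begin{equation}\label{emid}
d\bigl(S(Y),T(Y',Y'')\bigr)\leq Cn^{-1/4}.
\end{equation}
This settles the case $Z=0$. Otherwise $D(\tau)=\sqrt n$. Let $G$ be a
standard normal variable independent of everything else. From
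Proposition \ref{p2}, Lemma \ref{l2}, and \eqref{eQ}, \eqref{esm} with
$x=4\tau$, we get
\begin{multline*}
d\bigl(S(Y+Z),S(Y)+\sigma G\bigr)
+d\bigl(T(Y'+Z,Y''),T(Y',Y'')+\sigma G\bigr)\\
\leq C\tau\int_{-1/\tau}^{1/\tau}\ee^{-cV(t)}\,\dd t\leq Cn^{-1/4}.
\end{multline*}
Since \eqref{emid} remains valid when $\sigma G$ is added to both
variables, the triangle inequality completes the proof.
\end{proof}

\section{Two inequalities for convolutions}\label{s3}

For a finitely supported signed measure $\alpha$ on $\RR$, let
\[
\Kol{\alpha}=\sup_x|\alpha((-\infty,x])|,\qquad
\|\alpha\|=\max\Bigl(\sum_I|\alpha(I)|^{3/2}\Bigr)^{2/3},
\]
where the maximum is over the finite families of disjoint bounded
intervals. Both are translation invariant norms, and neither increases
under convolution with a probability measure. Further, $\|\alpha\|$
lies between $\Kol\alpha$ and the total variation norm. We write
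$\delta_x$ for the Dirac measure at $x$.

The first lemma is a case of the Love--Young inequality \cite{You}. We
recall its short proof.

\begin{lemma}\label{lY}
We have $\Kol{\alpha*\beta}\leq5\|\alpha\|\,\|\beta\|$.
\end{lemma}

\begin{proof}
Fix $x$ and let $t_1<\dots<t_N$ be the points $t$ at which
$\alpha(\{t\})$ or $\beta(\{x-t\})$ is nonzero. With
$\alpha_i=\alpha(\{t_i\})$ and $\beta_i=\beta(\{x-t_i\})$, we have
$(\alpha*\beta)((-\infty,x])=\sum_{i\leq l}\alpha_i\beta_l$. By the
Cauchy--Schwarz inequality,
$\sum_{i<N}|\alpha_{i+1}\beta_i|^{3/4}\leq(\|\alpha\|\|\beta\|)^{3/4}$.
So, if $N\geq2$, some $i$ satisfies
$|\alpha_{i+1}\beta_i|\leq(N-1)^{-4/3}\|\alpha\|\|\beta\|$. In both
sequences, replace the terms with indices $i$ and $i+1$ by their sum.
This changes the double sum by $\alpha_{i+1}\beta_i$, and the terms of
each sequence are still measures of disjoint intervals. Repeat this
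until one term is left, and use $1+\sum_{l\geq1}l^{-4/3}\leq5$.
\end{proof}

The second lemma is the main tool for the large entries. Its bound
depends neither on the number of summands nor on their distributions.
The chaining estimate in its proof is of the kind studied by Pisier and
Xu \cite{PX}.

\begin{lemma}\label{lkey}
Let $X_1,\dots,X_N$ be independent real random variables taking finitely
many values, let $(X_i')$ be an independent copy of $(X_i)$, and let
$H_i$ be the law of $\sum_{l\neq i}X_l$. Then
\[
\Sigma:=\sum_{i=1}^N\EE\|(\delta_{X_i}-\delta_{X_i'})*H_i\|^2\leq C.
\]
\end{lemma}

\begin{proof}
For $x<y$, put $\alpha=(\delta_x-\delta_y)*H_i$, take intervals $I$
attaining $\|\alpha\|$, and define
\[
g_{i,x,y}=\sum_Ic_I\one_I,\qquad
c_I=\|\alpha\|^{1/2}|\alpha(I)|^{1/2}\operatorname{sign}\alpha(I).
\]
Then $\int g_{i,x,y}\,\dd\alpha=\|\alpha\|^2$ and
$\sum_I|c_I|^3=\|\alpha\|^3$. Let $g_{i,y,x}=-g_{i,x,y}$ and
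$g_{i,x,x}=0$. The random functions $g_i=g_{i,X_i,X_i'}$ are independent
and symmetrically distributed. Let $W=\sum_lX_l$. Interchanging $X_i$
and $X_i'$ shows that
\begin{equation}\label{esym}
\Sigma=\sum_i\EE\bigl(g_i(W)-g_i(W-X_i+X_i')\bigr)
=2\,\EE\sum_ig_i(W)\leq2\,\EE\max_{w\in\RR}\sum_i\zeta_ig_i(w),
\end{equation}
where the $\zeta_i$ are independent uniform signs, independent of the
$g_i$.

Condition on all $X_i,X_i'$, and put
$b_i=\|(\delta_{X_i}-\delta_{X_i'})*H_i\|$ and $b^2=\sum_ib_i^2$. For
$w_0<\dots<w_m$, we have
\[
\Bigl(\sum_{l=1}^m|g_i(w_l)-g_i(w_{l-1})|^3\Bigr)^{1/3}\leq2b_i,
\]
because the sequence $(w_l)$ enters each interval $I$ at most once and
leaves it at most once. By Minkowski's inequality in $\ell^{3/2}$, the
map $g=(g_1,\dots,g_N)$ into Euclidean space therefore satisfies
$\sum_l|g(w_l)-g(w_{l-1})|^3\leq(2b)^3$. Let $\mathcal N(\varepsilon)$ be
the largest size of a subset of the finite set $g(\RR)$ whose mutual
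distances exceed $\varepsilon$. Then
$\mathcal N(\varepsilon)\leq1+(2b/\varepsilon)^3$, and
$\mathcal N(\varepsilon)=1$ for $\varepsilon\geq2b$. Dudley's entropy bound
(see \cite[Corollary 13.2]{BLM}) gives
\[
\EE_\zeta\max_w\sum_i\zeta_ig_i(w)
\leq C\int_0^\infty\sqrt{\log\mathcal N(\varepsilon)}\,\dd\varepsilon\leq Cb.
\]
Hence \eqref{esym} implies $\Sigma\leq C\,\EE b\leq C\sqrt\Sigma$. As
$\Sigma$ is finite, the assertion follows.
\end{proof}

\section{Auxiliary results and the proof of Proposition \ref{p1}}
\label{s4}

In this section, $(R,K,L',L'')$ is any scheme and $Y$ vanishes outside
$L$. A \emph{gauge} is an even subadditive function
$\rho:\RR\to[0,\infty)$ with $\rho(0)=0$. For a matrix $M$, put
\[
\cE(M,\rho)=\frac1{n^3}\sum_{j,k,r,s}\rho(\square M)^2 .
\]
The square root of this quantity is subadditive in $M$. If $M=M'+M''$,
then $\square M$ is the sum of two differences within rows of $M'$ and
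two differences within columns of $M''$. Hence
\begin{equation}\label{esides}
\cE(M,\rho)\leq\frac8{n^2}\sum_{j,r,s}\rho(m'_{j,r}-m'_{j,s})^2
+\frac8{n^2}\sum_{j,k,r}\rho(m''_{j,r}-m''_{k,r})^2 .
\end{equation}

\begin{lemma}\label{lw}
Let $\rho$ be a gauge.
\begin{enumerate}
\item There is a nonnegative matrix $w$, vanishing outside $L$ and equal
to $\rho(y_{j,r})$ on $R^c\times K^c$, such that
$\frac1n\sum_{j,r}w_{j,r}^2\leq C\cE(Y,\rho)$ and
\[
\rho(y'_{j,r}-y'_{j,s})\leq w'_{j,r}+w'_{j,s},\qquad
\rho(y''_{j,r}-y''_{k,r})\leq w''_{j,r}+w''_{k,r}
\]
whenever the cells involved lie outside $R\times K$.
\item If $\rho$ is nondecreasing on $[0,\infty)$ and $Y$ satisfies
\eqref{emed}, then
\[
\frac1n\sum_{(j,r)\notin R\times K}\rho(y_{j,r})^2\leq C\cE(Y,\rho).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\notin R$ and $r\notin K$. For all but at most $3n^2/50$ pairs
$(k,s)$, the other three corners lie outside $L$, and then
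$\square Y=y_{j,r}$. Next, let $j\in R$ and $r,s\notin K$. For at least
$n/2$ indices $k$, the cells $(k,r),(k,s)$ lie outside $L$, and then
$\square Y=y_{j,r}-y_{j,s}$. Therefore
\begin{equation}\label{ew}
\frac1n\sum_{j\notin R}\sum_{r\notin K}\rho(y_{j,r})^2\leq2\cE(Y,\rho),
\qquad
\frac1{n^2}\sum_{j\in R}\sum_{r,s\notin K}\rho(y_{j,r}-y_{j,s})^2
\leq2\cE(Y,\rho).
\end{equation}
For $j\in R$, choose $s(j)\notin K$ minimizing
$\sum_{r\notin K}\rho(y_{j,r}-y_{j,s(j)})^2$, and put
$w_{j,r}=\rho(y_{j,r}-y_{j,s(j)})$ for $r\notin K$. Treat the heavy
columns in the same way, and let $w=0$ on $R\times K$. The bound for
$\sum w_{j,r}^2$ follows from \eqref{ew} and its analogue for columns.
The remaining inequalities in (a) follow from subadditivity; here we use
that $w'_{j,r}=\rho(y'_{j,r})$ throughout a light row, and that
$R\times K^c\subseteq L'$, and likewise for columns.

For (b), let $j\in R$ and $r\notin K$. By \eqref{emed}, at least
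$(n-|K|)/2\geq n/4$ indices $s\notin K$ satisfy
$|y_{j,r}-y_{j,s}|\geq|y_{j,r}|$. Now apply \eqref{ew}, and argue in the
same way for the heavy columns.
\end{proof}

We interpolate between $S(Y)$ and $T(Y',Y'')$. Fix $\theta\in[0,1]$. Give
each row $j$ a switch $\chi_j$ and each column $r$ a switch $\chi_r^*$.
The switches are Bernoulli variables with mean $\theta$, and they are
independent of each other and of $\pi,\xi,\eta$, which are also
independent. Row $j$ contributes $y'_{j,\pi(j)}$ if $\chi_j=1$ and
$y'_{j,\xi_j}$ otherwise. Column $r$ contributes $y''_{\pi^{-1}(r),r}$
if $\chi_r^*=1$ and $y''_{\eta_r,r}$ otherwise. The sum $W$ of all $2n$
contributions equals $S(Y)$ for $\theta=1$ and $T(Y',Y'')$ for
$\theta=0$.

A \emph{rectangle} is a quadruple $\Gamma=(j,k,r,s)$ with $j\neq k$ and
$r\neq s$. Rectangles are \emph{disjoint} if they have no common line.
Conditionally on $\pi(\{j,k\})=\{r,s\}$, let $P_\Gamma$ be the law of
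the total contribution of the four lines of $\Gamma$, and let $G_\Gamma$
be that of the other lines. Let $N=\lfloor n/10\rfloor$, let
$(\Gamma_1,\dots,\Gamma_N)$ be a uniformly distributed sequence of
disjoint rectangles, and consider the random measure
$H=P_{\Gamma_1}*\dots*P_{\Gamma_N}$. With $\Delta_x=\delta_x-\delta_0$,
put
\begin{equation}\label{erho}
\rho(x)=\bigl(\EE\|\Delta_x*H\|^2\bigr)^{1/2},\qquad
\kappa(x)=\bigl(\EE\Kol{\Delta_x*H}^2\bigr)^{1/2}.
\end{equation}
These are gauges with $\kappa\leq\rho$. Moreover, $\kappa$ is
nondecreasing on $[0,\infty)$, since
$\Kol{\Delta_x*H}=\sup_yH((y,y+|x|])$.

\begin{lemma}\label{lsm}
Let $n\geq100$ and let $\rho,\kappa$ be as in \eqref{erho}. For all
rectangles $\Gamma$ and all $x_1,x_2\in\RR$,
\begin{equation}\label{esecond}
\Kol{\Delta_{x_1}*\Delta_{x_2}*G_\Gamma}
\leq C\min\{\rho(x_1)\rho(x_2),\,\kappa(x_1),\,\kappa(x_2),\,1\}.
\end{equation}
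Furthermore, $\cE(Y,\kappa)\leq\cE(Y,\rho)\leq C$.
\end{lemma}

\begin{proof}
A uniform bijection between the rows and the columns outside $\Gamma$
can be generated as follows. Choose $2N$ disjoint rectangles from these
lines uniformly at random. Then match rows and columns uniformly and
independently within each rectangle and within the remainder. This shows
that $G_\Gamma=\EE(H^{(1)}*H^{(2)}*H^{(3)})$ with random probability
measures $H^{(i)}$, where each of $H^{(1)},H^{(2)}$ is distributed as $H$
given that $\Gamma_1,\dots,\Gamma_N$ are disjoint from $\Gamma$. The
latter event has probability at least $1-8N/n\geq1/5$. So, for $i=1,2$,
\[
\EE\|\Delta_x*H^{(i)}\|^2\leq5\rho(x)^2,\qquad
\EE\Kol{\Delta_x*H^{(i)}}^2\leq5\kappa(x)^2.
\]
The first bound in \eqref{esecond} follows from Lemma \ref{lY} and the
Cauchy--Schwarz inequality. The others hold because convolution with
$\Delta_x$ at most doubles $\Kol{\cdot}$.

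Now let $\Gamma_0=(j,k,r,s)$ be a uniform rectangle independent of
$\Gamma_1,\dots,\Gamma_N$. Given all rectangles, let $X,X'$ be
independent with law $P_{\Gamma_0}$. At most four of
$\Gamma_1,\dots,\Gamma_N$ share a line with $\Gamma_0$. Keep the first
$N-4$ of the others and delete all remaining factors from $H$. This
cannot decrease $\|\Delta_{X-X'}*H\|$. By invariance under relabelling
of the rows and of the columns, $\Gamma_0$ and the retained rectangles
form a uniform sequence of $N-3$ disjoint rectangles. We apply Lemma
\ref{lkey} conditionally on this sequence. Since the sequence is
exchangeable, we obtain
\begin{equation}\label{eXX}
\EE\rho(X-X')^2\leq\frac C{N-3}\leq\frac Cn .
\end{equation}

Suppose that $\theta\geq1/2$. With conditional probability at least
$2^{-9}$, the eight switches used for $X$ and $X'$ equal $1$ and the two
matchings differ. In this case $X-X'=\pm\square Y$, so that \eqref{eXX}
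gives $\cE(Y,\rho)\leq C$.

Suppose that $\theta<1/2$. Then the eight switches equal $0$ with
probability at least $2^{-8}$. Hence $\EE\rho(U-U')^2\leq C/n$, where
$U=y'_{j,\xi_j}+y'_{k,\xi_k}+y''_{\eta_r,r}+y''_{\eta_s,s}$ and $U'$ is
an independent copy given $\Gamma_0$. Let $U''$ arise from $U$ by
resampling $\xi_j$. As $(U'',U')$ is distributed as $(U,U')$,
\[
\frac1{n^3}\sum_{j,r,s}\rho(y'_{j,r}-y'_{j,s})^2=\EE\rho(U-U'')^2
\leq4\,\EE\rho(U-U')^2\leq\frac Cn .
\]
The same holds for the columns of $Y''$, and \eqref{esides} completes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Fix $x\in\RR$, and let $f=\one_{(-\infty,x]}$ and $F(\theta)=\EE f(W)$.
It suffices to bound $|F'(\theta)|$ for $0<\theta<1$. This derivative is
the sum, over all $2n$ switches, of the change of $\EE f(W)$ when the
switch is moved from $0$ to $1$. By symmetry, we only need to consider
the rows. Let $W_j$ be $W$ without the contribution of row $j$. The
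term belonging to this row is
\[
\EE f(W_j+y'_{j,\pi(j)})-\EE f(W_j+y'_{j,\xi_j})
=\frac1n\sum_{k\neq j}\EE\bigl(f(W_j+y'_{j,\pi(j)})
-f(W_j+y'_{j,\pi(k)})\bigr).
\]
In the $k$th summand, condition on $\pi(\{j,k\})=\{r,s\}$ and on
$\chi_k,\chi_r^*,\chi_s^*,\xi_k,\eta_r,\eta_s$. Let
$\Gamma=(j,k,r,s)$. Denote the total contribution of row $k$ and the
columns $r,s$ by $e$ if $\pi(j)=r$, and by $e'$ if $\pi(j)=s$. The
conditional expectation then equals
\[
\frac12\int f\,\dd\bigl((\delta_{y'_{j,r}}-\delta_{y'_{j,s}})
*(\delta_e-\delta_{e'})*G_\Gamma\bigr).
\]
Put
\begin{align*}
x_1&=y'_{j,r}-y'_{j,s},\\
x_2&=e-e'=\chi_k(y'_{k,s}-y'_{k,r})+\chi_r^*(y''_{j,r}-y''_{k,r})
+\chi_s^*(y''_{k,s}-y''_{j,s}).
\end{align*}
Thus the modulus of the sum of the row terms is at most
\begin{equation}\label{esum}
\frac C{n^3}\sum_\Gamma\max_{\chi_k,\chi_r^*,\chi_s^*}
\Kol{\Delta_{x_1}*\Delta_{x_2}*G_\Gamma}.
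\end{equation}

First consider the rectangles with no corner in $R\times K$. Take $w$
from Lemma \ref{lw}(a) for the gauge $\rho$ in \eqref{erho}. By Lemma
\ref{lsm}, $\sum w_{j,r}^2\leq Cn$. We have
\[
\rho(x_1)\leq w'_{j,r}+w'_{j,s},\qquad
\rho(x_2)\leq w''_{j,r}+w''_{j,s}+w_{k,r}+w_{k,s}.
\]
We use \eqref{esecond}, the symmetry in $r$ and $s$, and the identity
$w'_{j,r}w''_{j,r}=0$. Up to a constant factor, this part of
\eqref{esum} is bounded by
\begin{multline*}
\frac1{n^2}\sum_j\Bigl(\sum_rw'_{j,r}\Bigr)\Bigl(\sum_sw''_{j,s}\Bigr)
+\frac1{n^2}\sum_r\Bigl(\sum_jw'_{j,r}\Bigr)\Bigl(\sum_kw_{k,r}\Bigr)
+\frac1{n^3}\Bigl(\sum_{j,r}w_{j,r}\Bigr)^2\\
\leq\frac1n\sum_{j,r}\Bigl(\sqrt{p_jp_j''}+\sqrt{q_rq_r'}+p\Bigr)
w_{j,r}^2\leq C(\vartheta+p),
\end{multline*}
where the Cauchy--Schwarz inequality was applied on the support of each
sum. This finishes the proof if $R\times K=\emptyset$.

Otherwise we may assume that $h^{3/2}\leq n$. There are at most $4h^3n$
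rectangles with more than one corner in $R\times K$. They contribute at
most $Ch^3/n^2\leq Ch^{3/2}/n$ to \eqref{esum}.

Finally, suppose that exactly one corner lies in $R\times K$. Since $L'$
and $L''$ are disjoint, the entry at this corner occurs in at most one
of $x_1,x_2$. The other one is a linear combination of the entries of
$Y$ at the three remaining corners, with coefficients in $\{-1,0,1\}$.
We apply the bound involving $\kappa$ in \eqref{esecond} to it. By
symmetry, Lemma \ref{lw}(b), and the Cauchy--Schwarz inequality, these
rectangles contribute at most
\[
\frac C{n^3}\sum_{j\in R,\,r\in K}\ \sum_{k\notin R,\,s\notin K}
\bigl(\kappa(y_{j,s})+\kappa(y_{k,r})+\kappa(y_{k,s})\bigr)
\leq C\Bigl(\frac{h^{3/2}}n+\frac{h^2}{n^{3/2}}\Bigr)
\leq C\frac{h^{3/2}}n.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{p2}}\label{s5}

We use the Gaussian interpolation of Roos
\cite[Proposition 3.1]{Roos}, but apply it only to $Z$. The matrix $Y$,
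whose entries can be arbitrarily large, stays fixed. We also need his
inequality (see \cite{RoosH} and \cite[Lemma 4.2]{Roos}), which states
that every real $m\times m$ matrix $M$ with $m\geq2$ satisfies
\[
|\EE\ee^{\ii tS(M)}|\leq\Bigl(\frac1{m^2(m-1)^2}
\sum_{j\neq k}\sum_{r\neq s}\cos^2\frac{t\,\square M}2
\Bigr)^{\lfloor m/2\rfloor/2}.
\]
Let $\rho_t$ be the gauge $\rho_t(x)=|\ee^{\ii tx}-1|$, so that
$\cos^2(tx/2)=1-\rho_t(x)^2/4$. Suppose that $M^-$ arises from an
$n\times n$ matrix $M$ by deleting $l\leq3$ rows and $l$ columns. At most
$12n^3$ quadruples are lost, and so
\begin{equation}\label{eper}
|\EE\ee^{\ii tS(M^-)}|\leq C\exp(-c\,\cE(M,\rho_t)).
\end{equation}

From now on, fix $|t|\leq1/(4\tau)$ and $\theta\in[0,1]$. Write $V=V(t)$,
$M=Y+\theta Z$, $\omega_{j,r}=\exp(\ii tm_{j,r})$, and
\[
\alpha_j=\frac1n\sum_r|\omega_{j,r}-1|,\qquad
\beta_r=\frac1n\sum_j|\omega_{j,r}-1|,\qquad
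\overline\alpha=\frac1n\sum_j\alpha_j=\frac1n\sum_r\beta_r .
\]

\begin{lemma}\label{lV}
We have
\begin{gather}
\sigma^2t^2\leq V,\qquad
V\leq2\cE(M,\rho_t)+8(1-\theta^2)\sigma^2t^2,\label{eV}\\
\sum_{j\notin R}\alpha_j^2+\sum_{r\notin K}\beta_r^2
+n\overline\alpha^2\leq C(1+V).\label{eal}
\end{gather}
\end{lemma}

\begin{proof}
The line sums of $Z$ vanish, so $n^{-3}\sum(\square Z)^2=4\sigma^2$. For
$(j,r)\notin L$, at most $3n^2/50$ quadruples $(j,k,r,s)$ have a corner
in $L$. Since $(\square Z)^2$ is at most four times the sum of the
squared corner entries, the quadruples with a corner in $L$ contribute
at most $16\cdot\frac3{50}\sigma^2\leq\sigma^2$. Hence
\begin{equation}\label{egood}
\frac1{n^3}\sum_{\text{no corner in }L}(\square Z)^2\geq3\sigma^2.
\end{equation}
In this sum, $\square A=\square Z$ and $|t\,\square Z|\leq1$. As
$\rho_t(x)^2\geq t^2x^2/2$ for $|tx|\leq1$, the first inequality in
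\eqref{eV} follows. Subadditivity gives
\[
|\cE(M,\rho_t)^{1/2}-V^{1/2}|\leq2(1-\theta)\sigma|t|.
\]
This implies the second inequality in \eqref{eV} and, for $\theta=0$,
that $\cE(Y,\rho_t)\leq9V$. We have
$|\omega_{j,r}-1|\leq\rho_t(y_{j,r})+|tz_{j,r}|$, so Lemma \ref{lw}(a)
yields $\frac1n\sum_{j\notin R,r\notin K}|\omega_{j,r}-1|^2\leq CV$. Now
\eqref{eal} follows from $h^2\leq Cn$, the estimates
\[
\alpha_j\leq\Bigl(\frac1n\sum_{r\notin K}|\omega_{j,r}-1|^2\Bigr)^{1/2}
+\frac{2h}n,\qquad
\overline\alpha\leq\frac1n\sum_{j\notin R}\alpha_j+\frac{2h}n,
\]
and the corresponding estimate for $\beta_r$.
\end{proof}

In the case of $S(M)$, let $\phi_{j,r}$ be the value at $t$ of the
characteristic function of $S(M^-)$, where row $j$ and column $r$ are
deleted. In the case of $T(Y'+\theta Z,Y'')$, let $\phi_{j,r}$ be the
corresponding value for this sum without the summand of row $j$. Put
$\phi=\varphi_\theta(t)$. Since $Y$ and $Z$ have disjoint supports, we have
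in both cases
\begin{equation}\label{eder}
\frac{\partial\phi}{\partial\theta}
=\frac{\ii t}n\sum_{j,r}z_{j,r}\ee^{\ii t\theta z_{j,r}}\phi_{j,r}.
\end{equation}

\begin{lemma}\label{lmin}
In both cases, with $B=\exp(-c\,\cE(M,\rho_t))$, we have
$|\phi|,|\phi_{j,r}|\leq CB$ and
\[
|\phi-\phi_{j,r}|\leq CB(\alpha_j+\beta_r+\overline\alpha),\qquad
\frac1n\Bigl|\sum_{j,r}z_{j,r}\phi_{j,r}\Bigr|
\leq CB\tau(1+n\overline\alpha^2).
\]
\end{lemma}

\begin{proof}
Consider first the independent sum. If $X,X'$ are independent and
identically distributed, then
$|\EE\ee^{\ii tX}|\leq\exp(-\frac14\EE\rho_t(X-X')^2)$. Together with
\eqref{esides}, this gives $|\phi|\leq|\phi_{j,r}|\leq CB$. The
characteristic function of the summand of row $j$ differs from $1$ by at
most $\alpha_j$, which gives the next bound. Finally,
$\sum_rz_{j,r}\phi_{j,r}=0$, as $\phi_{j,r}$ does not depend on $r$.

Now consider $S(M)$. We indicate further deleted lines by further
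indices. By \eqref{eper}, all values $\phi_{\dots}$ below have modulus
at most $CB$. Expanding the permanents, we get
\begin{align*}
\phi&=\frac{\omega_{j,r}}n\phi_{j,r}+\frac1{n(n-1)}
\sum_{k\neq j}\sum_{s\neq r}\omega_{j,s}\omega_{k,r}\phi_{jk,rs},\\
\phi_{j,r}&=\frac1{(n-1)^2}\sum_{k\neq j}\sum_{s\neq r}
\omega_{k,s}\phi_{jk,rs}.
\end{align*}
Therefore
\[
\phi-\phi_{j,r}=\frac{\omega_{j,r}-1}n\phi_{j,r}+\frac1{n(n-1)}
\sum_{k\neq j}\sum_{s\neq r}
(\omega_{j,s}\omega_{k,r}-\omega_{k,s})\phi_{jk,rs},
\]
which implies the bound for $|\phi-\phi_{j,r}|$.

For $j\neq k$ and $r\neq s$, expansion along row $k$ and column $s$ gives
\[
\phi_{j,r}=\frac{\omega_{k,s}}{n-1}\phi_{jk,rs}
+\frac1{(n-1)(n-2)}\sum_{k'\neq j,k}\ \sum_{s'\neq r,s}
\omega_{k,s'}\omega_{k',s}\phi_{jkk',rss'}.
\]
We take the alternating sum over the four corners. With
$\Phi=(\phi_{j,r})$, this yields
\[
\square\Phi=\frac{\square\omega}{n-1}\phi_{jk,rs}
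+\sum_{k'\neq j,k}\ \sum_{s'\neq r,s}
\frac{(\omega_{k,s'}-\omega_{j,s'})(\omega_{k',s}-\omega_{k',r})}
{(n-1)(n-2)}\,\phi_{jkk',rss'}.
\]
Thus $|\square\Phi|\leq CB(n^{-1}+(\alpha_j+\alpha_k)(\beta_r+\beta_s))$,
and this is trivially true also for $j=k$ or $r=s$. Since the line sums
of $Z$ vanish,
$\sum_{j,r}z_{j,r}\phi_{j,r}=n^{-2}\sum_{j,k,r,s}z_{j,r}\,\square\Phi$.
The last assertion now follows from $|z_{j,r}|\leq\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
The first assertion is contained in Lemma \ref{lmin} with $\theta=1$. By
\eqref{eder} and Taylor's formula,
\[
\Bigl|\frac{\partial\phi}{\partial\theta}+\theta\sigma^2t^2\phi\Bigr|
\leq\frac{|t|}n\Bigl|\sum_{j,r}z_{j,r}\phi_{j,r}\Bigr|
+\frac{t^2}n\sum_{j,r}z_{j,r}^2|\phi-\phi_{j,r}|+CB\tau\sigma^2|t|^3.
\]
The matrix $Z$ vanishes on the heavy lines. So Lemma \ref{lmin}, the
Cauchy--Schwarz inequality, and \eqref{eal} bound the middle term by
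\[
CBt^2\tau\sigma\Bigl(\frac1n\sum_{j\notin R}\sum_{r\notin K}
(\alpha_j+\beta_r+\overline\alpha)^2\Bigr)^{1/2}
\leq CBt^2\tau\sigma\sqrt{1+V}.
\]
By Lemmas \ref{lV} and \ref{lmin}, each of the three terms is therefore
at most $CB\tau|t|(1+V)$. Using the second inequality in \eqref{eV}, we
obtain
\[
\Bigl|\frac\partial{\partial\theta}
\bigl(\varphi_\theta(t)\ee^{-(1-\theta^2)\sigma^2t^2/2}\bigr)\Bigr|
\leq C\tau|t|(1+V)\ee^{-cV}.
\]
It remains to integrate over $\theta\in[0,1]$ and to absorb the factor
$1+V$ by decreasing $c$.
\end{proof}

\section{Remaining proofs}\label{s6}

\begin{proof}[Proof of Lemma \ref{l2}]
For fixed $(k,s)$, the quantity $\square A$ has the form
$a_{j,r}-u_j-v_r$. Use this choice in \eqref{eD} with $R=K=\emptyset$ and
average over $(k,s)$. This gives $D(x)\leq\gamma(x)$.

The second assertion follows from Esseen's argument for the
Kolmogorov--Rogozin inequality; for concentration bounds for $S(A)$, see
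also \cite{RoosC}. We may assume that $\lambda=b\gamma(x)>0$. The
function $bV(t)$ is a convex combination of functions
$\lambda|\ee^{\ii ty}-1|^2/\min\{1,y^2/x^2\}$ with $y\neq0$. By Jensen's
inequality, it suffices to consider one of them in place of $bV(t)$. If
$|y|\leq x$, it is at least $\lambda t^2x^2/2$ on the range of
integration, and the bound is clear. If $|y|>x$, then by periodicity the
expression to be estimated is at most
$C\int_{-\uppi}^{\uppi}\exp(-\lambda|\ee^{\ii s}-1|^2)\,\dd s
\leq C\lambda^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $q=m/n$, $\lambda=m^2/n$, and $t_0=1/(5\sqrt\lambda)$. Then $q$ and
$\lambda^{-1/2}$ have the order $n^{-1/4}$, and $\lambda q\to\infty$. The
variable $S=S(A)$ is hypergeometric with mean $\lambda$ and variance
$v=\lambda(1-q)^2n/(n-1)\leq\lambda$. Let $T=T(A',A'')$ and
$\Delta=d(S,T)$, and let $\varphi,\psi$ be the characteristic functions
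of $S,T$. We may assume that $\Delta\leq10^{-3}\lambda^{-1/2}$. We show
that $T$ is then essentially integer-valued, and that this makes it too
widely spread.

Let $\nu$ be the sum of the laws of the $2n$ symmetrized summands of $T$,
restricted to $\RR\setminus\{0\}$. Then
\begin{equation}\label{epsi}
|\psi(t)|^2\leq\exp\Bigl(-\int(1-\cos tx)\,\nu(\dd x)\Bigr).
\end{equation}
Call an unordered pair of cells \emph{active} if the cells lie in one
row and their entries in $A'$ differ, or if they lie in one column and
their entries in $A''$ differ. There are $n^2\nu(\RR)/2$ active pairs.
Each of the $m^2(n-m)^2$ rectangles with $j,r\leq m<k,s$ has
$\square A=1$ and hence an active side. A given pair is a side of at most
$\max\{m,n-m\}=n-m$ of these rectangles. Consequently,
\begin{equation}\label{emass}
\nu(\RR)\geq2\lambda(1-q).
\end{equation}

The set $J=\ZZ\cap[\lambda-5\sqrt\lambda,\lambda+5\sqrt\lambda]$ has at
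most $11\sqrt\lambda$ elements. By Chebyshev's inequality,
$P(T\in J)\geq0.96-2\Delta|J|\geq0.9$. It follows that
$|\psi(2\uppi l+t)|\geq0.9\cos1-0.1>1/3$ for $l\in\ZZ$ and $|t|\leq t_0$.
At these points the integral in \eqref{epsi} is at most $\log9$.
Averaging over $l$ with $t=0$ gives $\nu(\RR\setminus\ZZ)\leq\log9$.
Averaging over $t$ with $l=0$ gives $\nu(\{|x|>2/t_0\})\leq2\log9$. So
all but at most $7$ of the mass of $\nu$ lies on integers $x$ with
$1\leq|x|\leq2/t_0$. For such $x$ and $|t|\leq t_0$, we have
$1-\cos tx\geq1-\cos t$. From \eqref{epsi} and \eqref{emass}, we now get
\[
|\psi(t)|^2\leq\exp\bigl(-t^2(\lambda(1-q)-4)\bigr)
\qquad\text{for }|t|\leq t_0.
\]

A hypergeometric law is a convolution of Bernoulli laws \cite{VM}. If
$v_i$ are their variances, then, for $|t|\leq t_0$ and large $n$,
\[
|\varphi(t)|^2\geq\prod_i(1-v_it^2)\geq\ee^{-vt^2-vt^4}
\geq\exp\bigl(-t^2(\lambda(1-q)^2+1)\bigr).
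\]
Since $\lambda q\to\infty$, we conclude that
$|\varphi(t)|^2-|\psi(t)|^2\geq c\lambda qt^2$ for $|t|\leq t_0$. The
function
\[
g(x)=\frac1{t_0}\int_{-t_0}^{t_0}\Bigl(1-\frac{|t|}{t_0}\Bigr)
\ee^{\ii tx}\,\dd t=\Bigl(\frac{\sin(t_0x/2)}{t_0x/2}\Bigr)^2
\]
has finite total variation, which does not depend on $t_0$. With
independent copies $S^*,T^*$ of $S,T$, we obtain
\[
cq\leq\EE g(S-S^*)-\EE g(T-T^*)\leq C\,d(S-S^*,T-T^*)\leq2C\Delta.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume that $1\leq m\leq10^{-4}n$. Let $R$ be the set of rows with
more than $n/50$ nonzero entries, so that $|R|\leq50m$. Let $L'$ consist
of the cells of these rows and all other cells with a nonzero entry, and
let $K=\emptyset$ and $L''=\emptyset$. Each column contains at most $51m$
cells of $L'$. Thus we have a scheme with $p,\vartheta\leq51m/n$, and
Proposition \ref{p1} applies to $Y=A$. For the statement on sampling,
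let $m$ rows be equal to the population and let the others be zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
We use the classical limit theorem for an infinitesimal array of
independent random variables $X_{n,i}$; see
\cite[\S\S24--25]{GK} and \cite[Theorem 15.28]{Kal}. It says that all
limit laws of shifted sums are infinitely divisible, and that suitably
shifted sums converge to $F$ if and only if
$\sum_i\EE g(X_{n,i})$ and
$\sum_i\Var(X_{n,i}\one\{|X_{n,i}|\leq b\})$ converge to the right-hand
sides of \eqref{ec1} and \eqref{ec2}. We also use Hoeffding's formula
\cite{Hoe}, in which a dot denotes averaging over an index:
\begin{equation}\label{evar}
\frac{n-1}n\Var S(M)=\frac1{4n^3}\sum_{j,k,r,s}(\square M)^2
=\frac1n\sum_{j,r}m_{j,r}^2-\sum_jm_{j,\cdot}^2-\sum_rm_{\cdot,r}^2
+nm_{\cdot,\cdot}^2 .
\end{equation}
This quantity is at most $\frac1n\sum m_{j,r}^2$.

Apply the construction of Section \ref{s1} to $A=A_n$, and let
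$A^\circ=(a_{j,r}\one\{|a_{j,r}|\leq b\})$. We assume either that
$S(A_n)-\mu_n$ converges in distribution or that \eqref{ec1} and
\eqref{ec2} hold.

\emph{Step 1: $\gamma(1)$ is bounded and $\tau\to0$.}
In the first case, \eqref{eQ}, \eqref{eper}, and Lemma \ref{l2} give
$\sup_yP(y\leq S(A)\leq y+1)\leq C\gamma(1)^{-1/2}$, and the left-hand
side is bounded away from zero by tightness. In the second case, use
\[
\gamma(1)\leq\frac4n|\{(j,r)\,|\,|a_{j,r}|>b\}|+4\Var S(A^\circ).
\]
Now $\tau\to0$, because $\tau\leq1/n$ or
$\sqrt n=D(\tau)\leq\gamma(\tau)\leq\max\{1,\tau^{-2}\}\gamma(1)$.

\emph{Step 2: the numbers $e_{j,r}=u_j+v_r$ tend to $0$ uniformly.}
Let $\varepsilon>0$ and let $n$ be so large that $\tau\leq\varepsilon$
and each line has at most $n/50$ entries with $|a_{j,r}|>\varepsilon$.
If $(j,r)\notin L$ and $|a_{j,r}|\leq\varepsilon$, then
$|e_{j,r}|\leq2\varepsilon$. The cells not of this kind number at most
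$n/25$ in each light line and at most $n^2/25$ in total. Since
$\square e=0$, it follows that $|e_{j,r}|\leq6\varepsilon$ on
$R^c\times K^c$. For $j\in R$, condition \eqref{emed} provides some
$s\notin K$ with $\widehat a_{j,s}\geq0$ and
$|a_{j,s}|\leq\varepsilon$, so that $e_{j,s}\leq\varepsilon$. Hence
$e_{j,r}\leq13\varepsilon$ for all $r\notin K$, and similarly
$e_{j,r}\geq-13\varepsilon$. The same holds on $R^c\times K$. Using
$\square e=0$ once more, we get $|e_{j,r}|\leq32\varepsilon$ everywhere.

It follows that the $2n$ summands $X_{n,i}$ of $T(Y'+Z,Y'')$ are
infinitesimal. By Theorem \ref{t1}, all limit laws are infinitely
divisible. Moreover,
$\sum_i\EE g(X_{n,i})=\frac1n\sum_{j,r}g(\widehat a_{j,r})$, since each
cell is assigned to exactly one line. By Step 2, the first classical
condition is therefore equivalent to \eqref{ec1}. Assume from now on that
it holds. It remains to compare the variances.

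\emph{Step 3: the truncated variances differ by $o(1)$.}
Let $M=(\widehat a_{j,r}\one\{|\widehat a_{j,r}|\leq b\})$. For large
$n$, we have $M=Z+M'+M''$ with $M'=M\one_{L'}$ and $M''=M\one_{L''}$.
We claim that $\frac1n\sum m_{j,r}^2$ is bounded. Indeed, \eqref{egood}
gives $3\sigma^2\leq\gamma(1)$ as soon as $4\tau\leq1$. For the gauge
$\rho(x)=\min\{1,|x|\}$, we have
$\cE(Y,\rho)\leq2\gamma(1)+8\sigma^2$. So Lemma \ref{lw}(b) takes care
of $L\setminus(R\times K)$, and $R\times K$ has only $O(n)$ cells.

Since the line sums of $Z$ vanish,
\begin{equation}\label{evarT}
\sum_i\Var(X_{n,i}\one\{|X_{n,i}|\leq b\})
=\frac1n\sum_{j,r}m_{j,r}^2-\sum_j(m'_{j,\cdot})^2
-\sum_r(m''_{\cdot,r})^2
\end{equation}
and $m_{j,\cdot}=m'_{j,\cdot}+m''_{j,\cdot}$. By the Cauchy--Schwarz
inequality,
\[
|m_{j,\cdot}^2-(m'_{j,\cdot})^2|\leq\frac{2\vartheta}n\sum_rm_{j,r}^2,
\qquad nm_{\cdot,\cdot}^2\leq\frac pn\sum_{j,r}m_{j,r}^2,
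\]
and the first bound has an analogue for the columns. In view of
\eqref{evar} and Lemma \ref{l1}, the sum \eqref{evarT} equals
$\Var S(M)+o(1)$.

Finally, consider the matrix $M-A^\circ+e$. It vanishes where
$|a_{j,r}|$ and $|\widehat a_{j,r}|$ are both at most $b$. It is
uniformly $o(1)$ on the $O(n)$ cells where both exceed $b$. It is
bounded on the remaining cells, whose number is $o(n)$ by \eqref{ec1},
Step 2, and $\Lambda(\{-b,b\})=0$. As $S(e)$ is constant, \eqref{evar}
yields $\Var(S(M)-S(A^\circ))\to0$. Since $\Var S(M)$ is bounded,
\eqref{evarT} equals $\Var S(A^\circ)+o(1)$. So the second classical
condition is equivalent to \eqref{ec2}, and Theorem \ref{t1} completes
the proof.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AZ} T.~V. Arak and A.~Yu. Zaitsev. \emph{Uniform limit theorems
for sums of independent random variables}. Proc. Steklov Inst. Math.
174, 1988.
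\bibitem{Bob} S.~G. Bobkov. Generalized symmetric polynomials and an
approximate de Finetti representation. \emph{J. Theoret. Probab.}
18:399--412, 2005.
\bibitem{Bol} E.~Bolthausen. An estimate of the remainder in a
combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete}
66:379--386, 1984.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration inequalities}. Oxford University Press, 2013.
\bibitem{Chen} L.~H.~Y. Chen. Two central limit problems for dependent
random variables. \emph{Z. Wahrsch. Verw. Gebiete} 43:223--243, 1978.
\bibitem{CF} L.~H.~Y. Chen and X.~Fang. On the error bound in a
combinatorial central limit theorem. \emph{Bernoulli} 21:335--359, 2015.
\bibitem{DF} P.~Diaconis and D.~Freedman. Finite exchangeable sequences.
\emph{Ann. Probab.} 8:745--764, 1980.
\bibitem{Fro} A.~N. Frolov. Bounds of the remainder in a combinatorial
central limit theorem. arXiv:1405.1670.
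\bibitem{GK} B.~V. Gnedenko and A.~N. Kolmogorov. \emph{Limit
distributions for sums of independent random variables}.
Addison-Wesley, 1954.
\bibitem{Haj60} J.~H\'ajek. Limiting distributions in simple random
sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad.
Sci.} 5:361--374, 1960.
\bibitem{Haj61} J.~H\'ajek. Some extensions of the
Wald--Wolfowitz--Noether theorem. \emph{Ann. Math. Statist.}
32:506--523, 1961.
\bibitem{Hoe} W.~Hoeffding. A combinatorial central limit theorem.
\emph{Ann. Math. Statist.} 22:558--566, 1951.
\bibitem{Kal} O.~Kallenberg. \emph{Foundations of modern probability}.
Second edition, Springer, 2002.
\bibitem{KC} V.~F. Kolchin and V.~P. Chistyakov. On a combinatorial
limit theorem. \emph{Theory Probab. Appl.} 18:728--739, 1973.
\bibitem{Mot} M.~Motoo. On the Hoeffding's combinatorial central limit
theorem. \emph{Ann. Inst. Statist. Math.} 8:145--154, 1957.
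\bibitem{Pet} V.~V. Petrov. \emph{Limit theorems of probability theory}.
Clarendon Press, Oxford, 1995.
\bibitem{PX} G.~Pisier and Q.~Xu. Random series in the real
interpolation spaces between the spaces $v_p$. In \emph{Geometrical
aspects of functional analysis}, Lecture Notes in Math. 1267, 185--209.
Springer, 1987.
\bibitem{RoosB} B.~Roos. On Bobkov's approximate de Finetti
representation via approximation of permanents of complex rectangular
matrices. arXiv:1203.2871.
\bibitem{RoosH} B.~Roos. New inequalities for permanents and hafnians
and some generalizations. arXiv:1906.06176.
\bibitem{Roos} B.~Roos. On the accuracy in a combinatorial central limit
theorem: the characteristic function method. arXiv:2004.11739.
\bibitem{RoosC} B.~Roos. Smoothness and L\'evy concentration function
inequalities for distributions of random diagonal sums.
arXiv:2306.17685.
\bibitem{RoosP} B.~Roos. On the Poisson approximation of random diagonal
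sums of Bernoulli matrices. arXiv:2409.01845.
\bibitem{Sch} W.~Schneller. Edgeworth expansions for linear rank
statistics -- consolidated version. arXiv:2607.05284.
\bibitem{VM} V.~A. Vatutin and V.~G. Mikhailov. Limit theorems for the
number of empty cells in an equiprobable scheme for group allocation of
particles. \emph{Theory Probab. Appl.} 27:734--743, 1982.
\bibitem{WW} A.~Wald and J.~Wolfowitz. Statistical tests based on
permutations of the observations. \emph{Ann. Math. Statist.}
15:358--372, 1944.
\bibitem{You} L.~C. Young. An inequality of the H\"older type, connected
with Stieltjes integration. \emph{Acta Math.} 67:251--282, 1936.
\end{thebibliography}
}
\end{document}
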